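\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cG}{(\mathcal{G})}
\newcommand{\cP}{(\mathcal{P})}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}

\title{On Location Estimation for Arbitrary Monotone Transitions of a Poisson Intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We observe $n$ independent Poisson processes whose intensity passes from one level to another at an unknown location. The transition is only assumed to be known and monotone: its length $\delta_n$, its height and its shape may all depend on~$n$. We prove that the maximum likelihood and Bayesian estimators attain the two-point testing bound, up to constants independent of the shape, for every $n$. We then determine the possible limit likelihood ratios. Their logarithms are either Gaussian or purely Poissonian, and a simple criterion tells which case occurs. In both cases we obtain limit distributions, convergence of moments and the exact local minimax risk. Two problems raised by Amiri and Dachian are solved as a consequence. The first one is the critical case $n\delta_n\to c$ of the smooth change-point model. Here we find the limit laws of both estimators, show that the maximum likelihood estimator is not efficient, and deduce a formula for the risks valid for every sequence $\delta_n\to0$. The second one concerns a cusp of varying length $\delta_n$ and order $\varkappa_n$. Its phase transition turns out to be governed by $(n\delta_n)^{\varkappa_n}$.
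\end{abstract}

\section{Introduction}

The subject of this paper is parameter estimation for inhomogeneous Poisson processes. Such a process has independent increments, and the number of its points in an interval follows the Poisson law whose mean is the integral of the intensity function over this interval. We observe $n$ independent copies of a process whose intensity moves from one level to another, as in
\[
\lambda_\theta(t)=\lambda_0+r\,G(t-\theta),
\]
and we want to estimate the location $\theta$. The function $G$, which increases from $0$ to $1$, will be called the \emph{front}.

Three fronts are classical:
\[
G(t)=\ind_{\{t\ge0\}},\qquad G(t)=\min\{1,t_+/\delta\},\qquad G(t)=\min\{1,(t_+/\delta)^\varkappa\},\quad 0<\varkappa<1/2.
\]
The first one gives a change-point model, with rate $1/n$ and a limit likelihood ratio driven by a two-sided Poisson process. The second one gives a regular, locally asymptotically normal (LAN) model, with rate $n^{-1/2}$. Both are treated in \citet{Kut84,Kut98}. The third one has a cusp, a type of singularity for which \citet{D03} obtained the rate $n^{-1/(2\varkappa+1)}$ and a limit driven by a fractional Brownian motion. In addition, \citet{DY15} showed that a jump whose height tends to zero leads to a Brownian limit. All these works rely on the likelihood ratio analysis of \citet{IH81}.

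The work closest to ours is that of \citet{AD21}, who introduced the \emph{smooth change-point} model, that is, a linear front of length $\delta_n\to0$. In the slow case $n\delta_n\to+\infty$, they proved that the model is LAN with rate $\sqrt{\delta_n/n}$, and that the maximum likelihood estimator (MLE) and the Bayesian estimators (BEs) are asymptotically normal and efficient. In the fast case $n\delta_n\to0$, they proved that the BEs behave as in the change-point model. The same conclusion for the MLE was reached in \citet{Am22} and \citet{AD26}, by means of the Skorokhod $M_1$ topology. Two other questions about Poisson processes were posed in \citet{AD21}: the critical case $n\delta_n\to c>0$, and the case of a cusp with $\delta_n\to0$ and/or $\varkappa_n\to0$. The critical case still appears among the potential extensions in \citet{AD26}, and we know of no solution to either question.

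Here we let the height $r_n$ and the front $G_n$ depend on $n$ in an arbitrary way, with no assumption of regularity or of scaling. The results are as follows.
\begin{itemize}
\item For every $n$ and every front, the optimal order of the error is the solution $h_n$ of
\[
n r_n^2\int_\RR\bigl(G_n(t)-G_n(t-h_n)\bigr)^2\dd t=1 .
\]
The MLE and the BEs attain it, with exponential tails of the optimal order (Theorem~\ref{T-rate}).
\item There are only two types of limit behavior (Theorems~\ref{T-dich}--\ref{T-main}). The limit is Gaussian if the variation of the intensity over all the intervals of length $1/n$ tends to zero. If the largest such variation stays away from zero, the limit is a product of independent Poissonian factors. In general one has to pass to a subsequence, as an oscillating $n\delta_n$ already shows.
\item In the critical case, we find the limit laws of both estimators and show that the MLE is not efficient (Theorem~\ref{T-crit}). For the linear front, this gives a single risk formula covering all the sequences $\delta_n\to0$ (Theorem~\ref{T-lin}).
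\item For cusps, the regime is decided by $(n\delta_n)^{\varkappa_n}$ (Theorem~\ref{T-cusp}). When $\varkappa_n\to0$, there is a whole range of parameters in which the model behaves as a change-point model with a jump \emph{smaller} than $r$.
\end{itemize}

Our proofs follow the general scheme of \citet{IH81}, and several of their ingredients have known counterparts. The comparison of estimation rates with two-point Hellinger bounds goes back to \citet{LC73}. For i.i.d.\ location models, shape-free versions were given by \citet{CV25} (unimodal densities, nearly optimal rates) and by \citet{WG26} (symmetric log-concave densities, among others). That Gaussian and Poissonian experiments arise as limits of triangular arrays is part of the theory of \citet{LC86}, and the decomposition of $G_n$ into profiles is in the spirit of the concentration-compactness principle of \citet{Lions84}. One-sided control of the likelihood, as in inequality~\eqref{bracket} below, is used by \citet{AD26} in the fast case. Its combination with chaining is a classical device for empirical processes. What makes these tools work uniformly over all the fronts is the convexity property of Lemma~\ref{L-D}, together with the resulting bound on the increments of the intensity. A separate argument is needed for the MLE in the critical case, because for some fronts the limit likelihood ratio has no unique maximizer.

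We do not treat non-monotone or unknown fronts. We also leave open whether, for a general sequence of fronts, the efficiency of the MLE forces the model to be LAN.

\section{Statement of the problem}

Fix $0<\alpha<\beta<\tau$, $0<m<M$ and a continuous function $\psi$ on $[0,\tau]$. For each $n\ge1$, let $G_n$ be the (right-continuous) distribution function of a probability measure on $[0,\tau-\beta]$, and let $r_n\neq0$ be such that $\psi$ and $\psi+r_n$ take their values in $[m,M]$. All these objects are known. The observation consists of $n$ independent Poisson processes $X_1,\dots,X_n$ on $[0,\tau]$ with intensity function
\begin{equation}\label{model}
\lambda_\theta(t)=\lambda_\theta^{(n)}(t)=\psi(t)+r_n\,G_n(t-\theta),\qquad \theta\in\Theta=(\alpha,\beta).
\end{equation}
Thus $m\le\lambda_\theta\le M$ and $|r_n|\le M$. The model of \citet{AD21} corresponds to $r_n=r$ and $G_n(t)=\min\{1,t_+/\delta_n\}$.

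The sum $N=X_1+\dots+X_n$ is a Poisson process of intensity $n\lambda_\theta$, and the likelihood is
\[
L(\theta)=\exp\Bigl\{\int_0^\tau\ln\lambda_\theta\dd N-n\int_0^\tau(\lambda_\theta-1)\dd t\Bigr\}.
\]
Since $L$ may be discontinuous, we call $x$ a \emph{maximizer} of a function $f$ if $f(x_k)\to\sup f$ for some sequence $x_k\to x$. An MLE $\hat\theta_n$ is any measurable choice of a maximizer of $L$ over~$\Theta$. Given a prior density $q$, continuous and strictly positive on $[\alpha,\beta]$, the BE for quadratic loss is
\[
\tilde\theta_n=\frac{\int_\Theta\theta\,q(\theta)L(\theta)\dd\theta}{\int_\Theta q(\theta)L(\theta)\dd\theta}\,.
\]
We put $Q=\max q/\min q$.

It is convenient to extend $\psi$ continuously to $\RR$ by constants, and to regard $N$ as the restriction of a Poisson process on $\RR$ of intensity $n\lambda_\theta$. Its law $\Pb_\theta$ is then defined for all $\theta\in\RR$. For a normalization rate $\varphi_n>0$, the normalized likelihood ratio is
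\begin{equation}\label{Zn}
Z_n(u)=\frac{\mathrm{d}\Pb_{\theta+u\varphi_n}}{\mathrm{d}\Pb_\theta}
=\exp\Bigl\{\int_\RR\ln\frac{\lambda_{\theta+u\varphi_n}}{\lambda_\theta}\dd N+n r_n\varphi_n u\Bigr\},\qquad u\in\RR .
\end{equation}
If $\theta\in\Theta$ and $u\in\UU_n=(\Theta-\theta)/\varphi_n$, the two intensities agree outside $[0,\tau]$, and so $Z_n(u)=L(\theta+u\varphi_n)/L(\theta)$.

The front enters our results through the functions
\[
D_n(h)=n r_n^2\int_\RR\bigl(G_n(t)-G_n(t-h)\bigr)^2\dd t=n\int_\RR(\lambda_{\theta+h}-\lambda_\theta)^2\dd t,\qquad h\in\RR,
\]
and
\[
\omega_n(h)=|r_n|\sup_{t\in\RR}\bigl(G_n(t)-G_n(t-h)\bigr),\qquad h\ge0 .
\]
By Lemma~\ref{L-D} below, the equation $D_n(h_n)=1$ has a unique solution $h_n>0$, and $h_n\to0$ if $nr_n^2\to+\infty$.

Two families of limit processes will appear. Let $W_V$ be a continuous centered Gaussian process with $W_V(0)=0$ and $\Ex\bigl(W_V(u)-W_V(v)\bigr)^2=V(u-v)$. We put
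\[
Z^\circ_V(u)=\exp\bigl\{W_V(u)-V(u)/2\bigr\}.
\]
Regular models correspond to $V(u)=Fu^2$, and cusps to $V(u)$ proportional to $|u|^{2\varkappa+1}$. Next, let $\Lambda:\RR\to[m,M]$ be monotone and let $\Pi$ be a Poisson process on $\RR$ of intensity~$\Lambda$, viewed as a random set. We put
\[
Z^\star_\Lambda(u)=\exp\Bigl\{\sum_{s\in\Pi}\ln\frac{\Lambda(s-u)}{\Lambda(s)}+\bigl(\Lambda(+\infty)-\Lambda(-\infty)\bigr)u\Bigr\}.
\]
The terms of the sum are monotone in $u$ and vanish at $u=0$, and
\begin{equation}\label{abs}
\Ex\sum_{s\in\Pi}\Bigl|\ln\frac{\Lambda(s-u)}{\Lambda(s)}\Bigr|\le\frac{|\Lambda(+\infty)-\Lambda(-\infty)|\,|u|}{m}\,.
\end{equation}
So, almost surely, the sum converges for all $u$. If $\Lambda$ is a step function with a single jump, $Z^\star_\Lambda$ is the limit likelihood ratio of the change-point model.

The symbol $\Longrightarrow$ stands for convergence in distribution. In all the asymptotic statements, $n$ may run through an arbitrary infinite subset of $\NN$.

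\section{Main results}

\subsubsection*{Rate of convergence}

The first theorem is not asymptotic, and its constants do not depend on $n$, $r_n$ or $G_n$.

\begin{theorem}\label{T-rate}
There is a constant $C=C(m,M,Q)$ such that, for all $n\ge1$, $\theta\in\Theta$ and $h>0$,
\begin{equation}\label{upper}
\Pb_\theta\bigl(|\hat\theta_n-\theta|>h\bigr)+\Pb_\theta\bigl(|\tilde\theta_n-\theta|>h\bigr)\le C\exp\Bigl\{-\frac{D_n(h)}{256\,M}\Bigr\}.
\end{equation}
Conversely, if $\theta,\theta+2h\in\Theta$, every estimator $\bar\theta_n$ satisfies
\begin{equation}\label{lower}
\max_{\vartheta\in\{\theta,\,\theta+2h\}}\Pb_\vartheta\bigl(|\bar\theta_n-\vartheta|\ge h\bigr)\ge\frac14\exp\Bigl\{-\frac{D_n(h)}{m}\Bigr\}.
\end{equation}
\end{theorem}

We will see that $D_n(xh_n)\ge x$ for $x\ge1$. Hence the errors divided by $h_n$ have uniformly bounded moments of all orders, and both estimators are consistent when $nr_n^2\to+\infty$.

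\subsubsection*{Gaussian and Poissonian cases}

From now on we suppose that $nr_n^2\to+\infty$, and we fix $\theta_0\in\Theta$. Each of the following two conditions comes with a rate $\varphi_n$ and a limit process $Z$.

\paragraph*{Condition $\cG$.} There is a sequence $\varphi_n>0$ with $n\varphi_n\to+\infty$ such that, for all $u>0$,
\[
V_n(u):=n\int_\RR\frac{(\lambda_{\theta_0+u\varphi_n}-\lambda_{\theta_0})^2}{\lambda_{\theta_0}}\dd t\longrightarrow V(u)\in(0,+\infty).
\]
In this case we set $V(0)=0$, $V(-u)=V(u)$ and $Z=Z^\circ_V$. The existence of $W_V$ is shown in the proof of Lemma~\ref{L-fidi}.

\paragraph*{Condition $\cP$.} We have $r_n\to r\ne0$. Moreover, for $j$ in a non-empty subset of $\NN$, there are convergent sequences $x_{j,n}\to x_j$ and non-constant non-decreasing functions $H_j$ (the \emph{profiles}) such that
\begin{itemize}
\item[$(\mathcal P_1)$] $n|x_{j,n}-x_{k,n}|\to+\infty$ for $j\ne k$;
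\item[$(\mathcal P_2)$] $G_n(x_{j,n}+s/n)\to H_j(s)$ for almost all $s\in\RR$;
\item[$(\mathcal P_3)$] $D_n(u/n)\to r^2\sum_j\int_\RR\bigl(H_j(s)-H_j(s-u)\bigr)^2\dd s$ for all $u>0$.
\end{itemize}
In this case we set
\[
\varphi_n=\frac1n\,,\qquad \Lambda_j=\psi(\theta_0+x_j)+rH_j\qquad\text{and}\qquad Z=\prod_j Z^\star_{\Lambda_j},
\]
with independent factors. By $(\mathcal P_1)$ and $(\mathcal P_2)$ we have $\sum_j\bigl(H_j(+\infty)-H_j(-\infty)\bigr)\le1$, so the product converges in view of~\eqref{abs}.

\medskip
These two conditions exhaust all the possibilities.

\begin{theorem}\label{T-dich}
We have $nh_n\to+\infty$ if and only if $\omega_n(1/n)\to0$. If this is the case, $\cG$ holds along a subsequence with $\varphi_n=h_n$. If $nh_n$ is bounded, $\cP$ holds along a subsequence. Consequently, whatever the fronts $G_n$, every subsequence contains a further one along which $\cG$ or $\cP$ holds.
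\end{theorem}

We will show that, almost surely, $Z$ vanishes at infinity and $(1+|u|)Z(u)$ is integrable. Let $\eta^-$ and $\eta^+$ be the smallest and the largest maximizers of $Z$, and let
\[
\zeta=\frac{\int_\RR uZ(u)\dd u}{\int_\RR Z(u)\dd u}\,.
\]
The local minimax bound takes the same form in both cases.

\begin{theorem}\label{T-bound}
Under $\cG$ or $\cP$, we have $0<\Ex\zeta^2<+\infty$ and
\[
\lim_{\epsilon\to0}\ \liminf_{n\to+\infty}\ \inf_{\bar\theta_n}\ \sup_{|\theta-\theta_0|<\epsilon}\varphi_n^{-2}\,\Ex_\theta(\bar\theta_n-\theta)^2\ge\Ex\zeta^2,
\]
where $\bar\theta_n$ ranges over all estimators.
\end{theorem}

\begin{definition}
Under $\cG$ or $\cP$, an estimator $\theta_n^*$ is called asymptotically efficient at $\theta_0$ if
\[
\lim_{\epsilon\to0}\ \limsup_{n\to+\infty}\ \sup_{|\theta-\theta_0|<\epsilon}\varphi_n^{-2}\,\Ex_\theta(\theta_n^*-\theta)^2=\Ex\zeta^2 .
\]
\end{definition}

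\begin{theorem}\label{T-main}
Suppose that $\cG$ or $\cP$ holds, and let $\theta_n\to\theta_0$. Then, under $\Pb_{\theta_n}$:
\begin{itemize}
\item the finite-dimensional distributions of $Z_n$ converge to those of $Z$;
\item $\varphi_n^{-1}(\tilde\theta_n-\theta_n)\Longrightarrow\zeta$ with convergence of the moments of all orders, and $\tilde\theta_n$ is asymptotically efficient at $\theta_0$;
\item for every $x\in\RR$, all the limit points of $\Pb_{\theta_n}\bigl(\varphi_n^{-1}(\hat\theta_n-\theta_n)\le x\bigr)$ lie between $\Pb(\eta^+<x)$ and $\Pb(\eta^-\le x)$;
\item if $Z$ has almost surely a unique maximizer $\eta$, which is always true under $\cG$, then $\varphi_n^{-1}(\hat\theta_n-\theta_n,\ \tilde\theta_n-\theta_n)\Longrightarrow(\eta,\zeta)$ with convergence of the moments of all orders, and
\begin{equation}\label{pyth}
\Ex\eta^2=\Ex\zeta^2+\Ex(\eta-\zeta)^2 .
\end{equation}
\end{itemize}
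\end{theorem}

\subsubsection*{Critical case}

Let now $r_n=r$ and $G_n(t)=G(t/\delta_n)$, where $\delta_n\to0$ and $G$ is the distribution function of a probability measure on $[0,1]$. We use the convention $G(t/0)=\ind_{\{t\ge0\}}$, and we write $a=\psi(\theta_0)$ and $b=a+r$. For $c\ge0$, let
\[
\Lambda^{c}(s)=a+rG(s/c)\qquad\text{and}\qquad Z^{c}=Z^\star_{\Lambda^{c}},
\]
and let $\eta_c$ and $\zeta_c$ be the variables $\eta$ and $\zeta$ associated with $Z^c$.

\begin{theorem}\label{T-crit}
Suppose $n\delta_n\to c\in[0,+\infty)$. Then $\cP$ holds with $Z=Z^c$. In particular, under $\Pb_{\theta_0}$ we have $n(\tilde\theta_n-\theta_0)\Longrightarrow\zeta_c$ with all the moments, and the BEs are asymptotically efficient. The maximizer of $Z^c$ is almost surely unique in each of the following situations:
\begin{itemize}
\item[(i)] $c=0$;
\item[(ii)] $c>0$ is arbitrary, $G$ is continuous on $\RR$, and $\ln(a+rG)$ is strictly concave on $[0,1]$;
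\item[(iii)] $G$ is arbitrary, and $c$ lies outside a countable set depending only on $a$, $r$ and $G$.
\end{itemize}
Whenever it is almost surely unique, $n(\hat\theta_n-\theta_0)\Longrightarrow\eta_c$ with all the moments, and $\Ex\eta_c^2>\Ex\zeta_c^2$.
\end{theorem}

The exceptional set in (iii) can be non-empty. Take $r>0$, $G(s)=\frac ar\bigl((b/a)^s-1\bigr)$ on $[0,1]$ and $c=\frac1r\ln\frac ba$, so that $\Lambda^c(s)=ae^{rs}$ on $[0,c]$. Then $\ln Z^c$ is continuous and piecewise linear, with slope $r\bigl(1-\#(\Pi\cap(u,u+c))\bigr)$. This slope belongs to $r\ZZ$ and almost surely changes by $\pm r$ at each break. Hence it vanishes on one side of any maximizer, and $\eta^-<\eta^+$ almost surely. If $\psi\equiv a$ and $\delta_n=c/n$, the process $Z_n$ has exactly the law of~$Z^c$, so the smallest and the largest MLE have different limit laws. Thus the uniqueness assumption cannot be removed from Theorem~\ref{T-main}.

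The linear front satisfies (ii) for both signs of $r$. So we can describe the risks in the model of \citet{AD21} with no condition on $n\delta_n$.

\begin{theorem}\label{T-lin}
Let $G(s)=s$ on $[0,1]$ and $F=r\ln(b/a)$. The functions $\hat R(c)=\Ex\eta_c^2$ and $\tilde R(c)=\Ex\zeta_c^2$ are continuous on $[0,+\infty)$, satisfy $0<\tilde R<\hat R$, and are both equivalent to $c/F$ as $c\to+\infty$. For every sequence $\delta_n\to0$, we have
\[
\Ex_{\theta_0}(\hat\theta_n-\theta_0)^2\sim\frac{\hat R(n\delta_n)}{n^2}\qquad\text{and}\qquad
\Ex_{\theta_0}(\tilde\theta_n-\theta_0)^2\sim\frac{\tilde R(n\delta_n)}{n^2}\,.
\]
In particular, the ratio of the two risks tends to $1$ if and only if $n\delta_n\to+\infty$.
\end{theorem}

\subsubsection*{Cusp case}

Finally, let $r_n=r$ and $G_n(t)=\min\{1,(t_+/\delta_n)^{\varkappa_n}\}$, where $\varkappa_n>0$ and $0<\delta_n\le\tau-\beta$. Here $\delta_n$ need not tend to zero. We keep the notation $a=\psi(\theta_0)$, and we put $\Gamma_\varkappa=\int_\RR\bigl(s_+^\varkappa-(s-1)_+^\varkappa\bigr)^2\dd s$ for $0<\varkappa<1/2$ and $\Gamma_0=1$.

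\begin{theorem}\label{T-cusp}
Suppose $\varkappa_n\to\varkappa\in[0,1/2)$ and $(n\delta_n)^{\varkappa_n}\to\sigma\in[0,+\infty]$.
\begin{itemize}
\item[(a)] If $\sigma=+\infty$, then $\cG$ holds with
\[
\varphi_n=\Bigl(\frac{\delta_n^{2\varkappa_n}}{n}\Bigr)^{1/(2\varkappa_n+1)}\qquad\text{and}\qquad V(u)=\frac{r^2\,\Gamma_\varkappa}{a}\,|u|^{2\varkappa+1}.
\]
\item[(b)] If $\sigma<+\infty$ and $\varkappa=0$, then $\cP$ holds with $Z=Z^\star_\Lambda$, where
\[
\Lambda(s)=a+\frac{r}{\max\{1,\sigma\}}\,\ind_{\{s\ge0\}} .
\]
\item[(c)] If $\sigma<+\infty$ and $\varkappa>0$, then $\cP$ holds with $Z=Z^c$, where $G(s)=s^\varkappa$ and $c=\sigma^{1/\varkappa}$.
\end{itemize}
Thus Theorems~\ref{T-bound} and~\ref{T-main} apply. The maximizer of $Z$ is almost surely unique in (a) and (b). In (c), this is so for all $c$ if $r>0$, and for all but countably many $c$ if $r<0$.
\end{theorem}

For instance, if $\delta_n=\delta$ is fixed and $\varkappa_n\to0$, the transition occurs for $\varkappa_n$ of order $1/\ln n$. If $\varkappa_n\ln n\to\gamma<+\infty$, the estimators behave as for a jump of height $re^{-\gamma}$. If $\varkappa_n\ln n\to+\infty$, the limit is Brownian.

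\section{Proofs}

We use two standard facts about a Poisson process $\Pi$ of bounded intensity $\Lambda$ (see \citealp{LP17}). The first one is the exponential formula
\begin{equation}\label{expf}
\Ex\exp\Bigl\{\sum_{s\in\Pi}f(s)\Bigr\}=\exp\Bigl\{\int(e^f-1)\Lambda\dd s\Bigr\},
\end{equation}
valid for bounded integrable complex $f$. The second one is the Mecke formula
\begin{equation}\label{mecke}
\Ex\sum_{s\in\Pi}f(s,\Pi\setminus\{s\})=\int\Ex f(x,\Pi)\,\Lambda(x)\dd x,
\end{equation}
valid for measurable $f\ge0$. Integrals without limits are taken over $\RR$.

Let $Y_n=\ln Z_n$. By~\eqref{Zn}, the function $Y_n(u)-nr_n\varphi_nu$ is monotone. Hence, for $u'\le u\le u''$,
\begin{equation}\label{bracket}
\begin{aligned}
Y_n(u)&\le\max\{Y_n(u'),Y_n(u'')\}+Mn\varphi_n(u''-u'),\\
Y_n(u)&\ge\min\{Y_n(u'),Y_n(u'')\}-Mn\varphi_n(u''-u').
\end{aligned}
\end{equation}

\subsubsection*{Rate of convergence}

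In this part $n$ and $\theta\in\RR$ are arbitrary, and $Z_n$ is normalized by $\varphi_n=h_n$. We write
\[
\nu_n=nh_n,\qquad \rho(u)=D_n(uh_n),\qquad l_u=\lambda_{\theta+uh_n},
\]
so that $n\int(l_u-l_v)^2\dd t=\rho(u-v)$. The constants in the next three lemmas depend only on $m$, $M$ and the indicated arguments.

\begin{lemma}\label{L-D}
The function $D_n$ is even. On $\RR_+$ it is continuous, convex, strictly increasing and superadditive, and for $h>0$ and integers $k\ge1$ we have
\begin{equation}\label{Dbounds}
\frac{nr_n^2h^2}{h+\tau}\le D_n(h)\le n|r_n|\,h\,\omega_n(h)\le nr_n^2h,\qquad D_n(kh)\le k^2D_n(h).
\end{equation}
Moreover,
\begin{equation}\label{rho}
\frac{u^2}4\le\rho(u)\le|u|\ \text{ for }|u|\le1,\qquad |u|\le\rho(u)\le4u^2\ \text{ for }|u|\ge1,
\end{equation}
and
\begin{equation}\label{omega}
\nu_n\ge r_n^{-2}\ge M^{-2},\qquad \omega_n(h_n)\le\frac{2}{\sqrt{\nu_n}}\,.
\end{equation}
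\end{lemma}

\begin{lemma}\label{L-osc}
Let $\epsilon_n=\min\{1,\nu_n^{-2}\}$. For all $s>0$ and $\epsilon\in[\epsilon_n,1]$, we have
\[
\Ex_\theta\exp\Bigl\{s\,\epsilon^{-1/4}\sup_{|u|\le\epsilon}|Y_n(u)|\Bigr\}\le C(s).
\]
\end{lemma}

\begin{lemma}\label{L-tail}
For all $u,v\in\RR$, we have
\begin{equation}\label{local}
\Ex_\theta|Z_n(u)-Z_n(v)|\le\sqrt{\frac{\rho(u-v)}m}\,,\qquad
\Ex_\theta\sup_{|w-v|\le1}Z_n^{3/4}(w)\le Ce^{-\rho(v)/(16M)}.
\end{equation}
For $x\ge0$, the variable $T_n(x)=\sup_{|u|\ge x}Z_n(u)+\int_{|u|\ge x}|u|Z_n(u)\dd u$ satisfies
\begin{equation}\label{tail}
\Ex_\theta T_n^{3/4}(x)\le Ce^{-\rho(x)/(32M)}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L-D}]
Evenness follows from a translation of the variable. Let $\xi$ and $\xi'$ be independent with distribution function $G_n$. For $h\ge0$ we have $G_n(t)-G_n(t-h)=\Pb(\xi\le t<\xi+h)$, and Fubini's theorem gives
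\[
D_n(h)=nr_n^2\,\Ex\bigl(h-|\xi-\xi'|\bigr)_+ .
\]
So $D_n$ is continuous and convex on $\RR_+$, with $D_n(0)=0$. Therefore it is superadditive and $D_n(h)/h$ is non-decreasing. The non-negative function $G_n(t)-G_n(t-h)$ has integral~$h$ and vanishes outside $[0,\tau+h]$. This gives the first chain in~\eqref{Dbounds}, the lower bound coming from the Cauchy--Schwarz inequality. In particular, $D_n$ increases strictly to infinity. The last inequality in~\eqref{Dbounds} is the triangle inequality in $L^2$.

The linear bounds in~\eqref{rho} hold because $\rho(1)=1$ and $\rho(u)/u$ is non-decreasing for $u>0$. For $u\ge1$ we have $\rho(u)\le\lceil u\rceil^2\le4u^2$. For $0<u\le1$ we have $1\le\lceil1/u\rceil^2\rho(u)\le4\rho(u)/u^2$.

The first part of~\eqref{omega} follows from $1=D_n(h_n)\le r_n^2\nu_n$. For the second one, note that for every $t$ and all $t'\in[t,t+h]$,
\[
G_n(t')-G_n(t'-2h)\ge G_n(t)-G_n(t-h).
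\]
Hence $nh\,\omega_n^2(h)\le D_n(2h)\le4D_n(h)$, and it remains to take $h=h_n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L-osc}]
We first bound a single increment. Let $u,v\in[-1,1]$ be such that $d=|u-v|\in[\epsilon_n/2,1]$, and put $f=\ln(l_v/l_u)$, so that $|f|\le|l_v-l_u|/m$. By~\eqref{omega} we have $d\nu_n^2\ge\frac12\min\{1,M^{-4}\}$. Thus
\[
\|f\|_\infty\le\frac{2}{m\sqrt{\nu_n}}\le Cd^{1/4}\qquad\text{and}\qquad n\int f^2\,l_0\dd t\le\frac{M\rho(d)}{m^2}\le Cd .
\]
We decompose
\[
Y_n(v)-Y_n(u)=\int f\,(\mathrm{d}N-nl_0\dd t)+n\int f\,(l_0-l_u)\dd t+n\int(fl_u-l_v+l_u)\dd t .
\]
In absolute value, the second term is at most $\sqrt{\rho(d)\rho(u)}/m\le\sqrt d/m$. The third one is at most $d/m$, since $-(y-x)^2/y\le x\ln(y/x)-y+x\le0$ for $x,y>0$. As to the first one, for $z=\pm sd^{-1/4}$ formula~\eqref{expf} gives
\[
\ln\Ex_\theta\exp\Bigl\{z\int f\,(\mathrm{d}N-nl_0\dd t)\Bigr\}=n\int(e^{zf}-1-zf)\,l_0\dd t\le\frac{z^2}{2}\,e^{|z|\|f\|_\infty}\,Cd,
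\]
which is bounded by a constant depending on $s$. Consequently, for some $C_1(s)\ge1$,
\begin{equation}\label{incr}
\Ex_\theta\exp\bigl\{sd^{-1/4}|Y_n(v)-Y_n(u)|\bigr\}\le C_1(s).
\end{equation}

Now put $d_k=\epsilon2^{-k}$ and choose $K\ge0$ such that $\epsilon_n/2<d_K\le\epsilon_n$. For $k\le K$, let
\[
\Delta_k=\max_{-2^k<i\le2^k}\bigl|Y_n(id_k)-Y_n((i-1)d_k)\bigr| .
\]
We have $Y_n(0)=0$, so by binary expansion $|Y_n|\le\sum_{k\le K}\Delta_k$ on $d_K\ZZ\cap[-\epsilon,\epsilon]$. Since $\nu_nd_K\le\sqrt{d_K}\le\epsilon^{1/4}$, inequalities~\eqref{bracket} yield
\[
\sup_{|u|\le\epsilon}|Y_n(u)|\le\sum_{k=0}^K\Delta_k+M\epsilon^{1/4}.
\]
Let $A=\sum_{k\ge0}2^{-k/4}$ and $w_k=2^{-k/4}/A$. Then $\epsilon^{-1/4}=w_kAd_k^{-1/4}$ and $\sum_{k\le K}w_k\le1$. By H\"older's inequality and~\eqref{incr},
\[
\Ex_\theta\exp\Bigl\{s\epsilon^{-1/4}\sum_{k=0}^K\Delta_k\Bigr\}
\le\prod_{k=0}^K\Bigl(\Ex_\theta\,e^{sAd_k^{-1/4}\Delta_k}\Bigr)^{w_k}
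\le\prod_{k\ge0}\bigl(2^{k+1}C_1(sA)\bigr)^{w_k},
\]
and the last product is finite.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L-tail}]
By~\eqref{expf}, we have $\Ex_\theta\sqrt{Z_n(u)Z_n(v)}=\exp\{-\frac n2\int(\sqrt{l_u}-\sqrt{l_v})^2\dd t\}$. Hence
\begin{equation}\label{aff}
e^{-\rho(u-v)/(8m)}\le\Ex_\theta\sqrt{Z_n(u)Z_n(v)}\le e^{-\rho(u-v)/(8M)}.
\end{equation}
Since $\Ex_\theta Z_n\equiv1$, we get $\Ex_\theta\bigl(Z_n^{1/2}(u)-Z_n^{1/2}(v)\bigr)^2\le\rho(u-v)/(4m)$. The first bound in~\eqref{local} follows by the Cauchy--Schwarz inequality.

Let $B=\sup_{|w-v|\le1}Z_n(w)/Z_n(v)$. The process $Z_n(v+\cdot)/Z_n(v)$ is the normalized likelihood ratio at the point $\theta+vh_n$. So Lemma~\ref{L-osc} with $\epsilon=1$ gives $\Ex_\theta[Z_n(v)B^{3/2}]=\Ex_{\theta+vh_n}B^{3/2}\le C$. Therefore
\[
\Ex_\theta\bigl[Z_n^{3/4}(v)B^{3/4}\bigr]\le\bigl(\Ex_\theta Z_n^{1/2}(v)\bigr)^{1/2}\bigl(\Ex_\theta[Z_n(v)B^{3/2}]\bigr)^{1/2}\le Ce^{-\rho(v)/(16M)},
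\]
which is the second bound in~\eqref{local}.

We apply this bound at the points $v=\pm(x+k)$, $k=0,1,\dots$ The function $y\mapsto y^{3/4}$ is subadditive, and $\rho(x+k)\ge\rho(x)+k$. Thus
\[
\Ex_\theta T_n^{3/4}(x)\le C\sum_{k\ge0}(x+k+2)\,e^{-(\rho(x)+k)/(16M)}\le C(1+x)\,e^{-\rho(x)/(16M)}.
\]
As $x\le1+\rho(x)$, this proves~\eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-rate}]
Let $x=h/h_n$, so that $\rho(x)=D_n(h)$. If $|\hat\theta_n-\theta|>h$, then $T_n(x)\ge Z_n(0)=1$. So the bound for the MLE follows from~\eqref{tail} and Markov's inequality.

For later use, we treat the BE $\tilde\theta_n^J$ whose prior density is proportional to $q\ind_J$, where $J\subset\Theta$ is any open interval containing $\theta$. The constant will not depend on $J$. We may assume that $x\ge2$, since otherwise $\rho(x)\le4$. We may then assume that $J$ is longer than $2h_n$, since otherwise $|\tilde\theta_n^J-\theta|\le h$. In this case $U=(J-\theta)/h_n$ contains $[0,1]$ or $[-1,0]$, and so $\int_UZ_n\dd u\ge e^{-S}$ with $S=\sup_{|u|\le1}|Y_n(u)|$. It follows that
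\[
h_n^{-1}|\tilde\theta_n^J-\theta|\le x/2+Qe^ST_n(x/2).
\]
Using Lemma~\ref{L-osc}, \eqref{tail} and $\rho(x/2)\ge\rho(x)/4$, we obtain
\begin{align*}
\Pb_\theta\bigl(|\tilde\theta_n^J-\theta|>h\bigr)&\le\Pb_\theta\bigl(Qe^ST_n(x/2)\ge1\bigr)\\
&\le Q^{3/8}\bigl(\Ex_\theta e^{3S/4}\bigr)^{1/2}\bigl(\Ex_\theta T_n^{3/4}(x/2)\bigr)^{1/2}\le Ce^{-\rho(x)/(256M)}.
\end{align*}

Finally, at least one of the two events in~\eqref{lower} always occurs. So the sum of their probabilities is at least
\[
\Ex_\theta\min\{1,Z_n(2x)\}\ge\tfrac12\bigl(\Ex_\theta Z_n^{1/2}(2x)\bigr)^2\ge\tfrac12e^{-\rho(2x)/(4m)}\ge\tfrac12e^{-\rho(x)/m},
\]
by the Cauchy--Schwarz inequality, \eqref{aff} and~\eqref{Dbounds}.
\end{proof}

\subsubsection*{Gaussian and Poissonian cases}

\begin{proof}[Proof of Theorem~\ref{T-dich}]
If $\nu_n\ge1$, then $\omega_n(1/n)\le2/\sqrt{\nu_n}$ by~\eqref{omega}. On the other hand, \eqref{Dbounds} and the subadditivity of $\omega_n$ give $1\le M\nu_n\lceil\nu_n\rceil\,\omega_n(1/n)$. This proves the equivalence.

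Suppose that $\nu_n\to+\infty$, and take $\varphi_n=h_n$. Then $\rho/M\le V_n\le\rho/m$, and the triangle inequality gives $|\sqrt{V_n(u)}-\sqrt{V_n(v)}|\le\sqrt{\rho(u-v)/m}$. By~\eqref{rho} and the Arzel\`a--Ascoli theorem, $\cG$ holds along a subsequence.

Suppose now that $\nu_n$ is bounded. Then $|r_n|\ge\nu_n^{-1/2}$ and $D_n(1/n)=\rho(1/\nu_n)$ are bounded away from zero. For rational $p\in(0,1)$, let $x_n(p)=\inf\{t:G_n(t)\ge p\}$. By Helly's theorem and a diagonal argument, we can pass to a subsequence along which $r_n\to r\ne0$ and, for all rational $p$ and $p'$:
\begin{itemize}
\item $x_n(p)$ converges, and $n\bigl(x_n(p)-x_n(p')\bigr)$ converges in $[-\infty,+\infty]$;
\item $G_n(x_n(p)+s/n)$ converges for all $s$ to a non-decreasing function of $s$.
\end{itemize}
Call $p$ and $p'$ equivalent if the limit of $n\bigl(x_n(p)-x_n(p')\bigr)$ is finite. Choose representatives $p_1,p_2,\dots$ of the classes, put $x_{j,n}=x_n(p_j)$, and let $H_j$ be the corresponding limit functions. Then $(\mathcal P_1)$ and $(\mathcal P_2)$ hold.

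To check $(\mathcal P_3)$, fix $u>0$ and write
\[
e_n(t)=G_n(t)-G_n(t-u/n),\qquad \Sigma=\sum_j\int\bigl(H_j(s)-H_j(s-u)\bigr)^2\dd s .
\]
For $R>0$, let
\begin{equation}\label{windows}
B_{n,R}=\bigcup_{j\le R}\bigl[x_{j,n}-R/n,\ x_{j,n}+R/n\bigr].
\end{equation}
These intervals are disjoint for large $n$. By dominated convergence,
\[
n\int_{B_{n,R}}e_n^2\dd t\longrightarrow\sum_{j\le R}\int_{-R}^R\bigl(H_j(s)-H_j(s-u)\bigr)^2\dd s .
\]
Letting $R\to+\infty$, we get $\liminf n\int e_n^2\dd t\ge\Sigma$.

Conversely, fix an integer $k\ge2$. If $e_n(t)>1/k$, then $G_n(t-u/n)<i/k<G_n(t)$ for some $0<i<k$, and so $|t-x_n(i/k)|\le u/n$. Each of the numbers $i/k$ is equivalent to some~$p_j$. Hence there is an $R$ such that, for all large $n$, we have $e_n\le1/k$ outside $B_{n,R}$. Since $n\int e_n\dd t=u$, this gives $\limsup n\int e_n^2\dd t\le\Sigma+u/k$. As $k$ is arbitrary, $(\mathcal P_3)$ follows.

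It remains to discard the constant functions $H_j$, which do not contribute to $\Sigma$. At least one profile is left, because $D_n(1/n)$ is bounded away from zero.
\end{proof}

In the rest of this part, we assume $\cG$ or $\cP$, we normalize $Z_n$ by the corresponding rate~$\varphi_n$, and we work under $\Pb_{\theta_n}$ with $\theta_n\to\theta_0$. In both cases $D_n(\varphi_n)$ stays in a compact subset of $(0,+\infty)$. By~\eqref{rho}, so does $\varphi_n/h_n$. In particular $\varphi_n\to0$, and~\eqref{local} gives constants $C,\gamma>0$, independent of $n$, such that
\begin{equation}\label{local2}
\Ex_{\theta_n}|Z_n(u)-Z_n(v)|\le C|u-v|^{1/2}\ \text{ if }|u-v|\le1,\qquad
\Ex_{\theta_n}\sup_{|w-v|\le1}Z_n^{3/4}(w)\le Ce^{-\gamma|v|}.
\end{equation}
Under $\cG$ we also have $\nu_n\to+\infty$, and so $\omega_n(u\varphi_n)\to0$ for every $u>0$ by~\eqref{omega}. We need two more lemmas.

\begin{lemma}\label{L-fidi}
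The finite-dimensional distributions of $Z_n$ converge to those of $Z$.
\end{lemma}

\begin{lemma}\label{L-est}
Almost surely, $Z$ vanishes at infinity and $(1+|u|)Z(u)$ is integrable. Let $J_n\subset\Theta$ be open intervals such that the endpoints of $(J_n-\theta_n)/\varphi_n$ tend to $-\infty$ and $+\infty$. Put $\hat u_n=\varphi_n^{-1}(\hat\theta_n-\theta_n)$ and $\tilde u_n=\varphi_n^{-1}(\tilde\theta_n^{J_n}-\theta_n)$. Then $\tilde u_n\Longrightarrow\zeta$ and, for all $x,y\in\RR$, all the limit points of $\Pb_{\theta_n}(\hat u_n\le x,\ \tilde u_n\le y)$ lie between $\Pb(\eta^+<x,\ \zeta<y)$ and $\Pb(\eta^-\le x,\ \zeta\le y)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L-fidi}]
Fix real numbers $u_1,\dots,u_d$ and $y_1,\dots,y_d$, and put $g_u=\lambda_{\theta_n+u\varphi_n}/\lambda_{\theta_n}-1$. By~\eqref{expf},
\begin{equation}\label{cf}
\Ex_{\theta_n}\exp\Bigl\{i\sum_ky_kY_n(u_k)\Bigr\}=\exp\Bigl\{n\int\Phi(g_{u_1},\dots,g_{u_d})\,\lambda_{\theta_n}\dd t\Bigr\},
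\end{equation}
where $\Phi(z)=\exp\{i\sum_ky_k\ln(1+z_k)\}-1-i\sum_ky_kz_k$. On the compact set where all the $1+z_k$ belong to $[m/M,M/m]$, we have
\begin{equation}\label{Phi}
|\Phi(z)|\le C|z|^2,\qquad \Phi(z)=-\frac i2\sum_ky_kz_k^2-\frac12\Bigl(\sum_ky_kz_k\Bigr)^2+O(|z|^3).
\end{equation}

Assume $\cG$. For $u>v$, the substitution $t=\theta_n+v\varphi_n+s$ gives
\[
n\int(g_u-g_v)^2\lambda_{\theta_n}\dd t=nr_n^2\int\frac{\bigl(G_n(s)-G_n(s-(u-v)\varphi_n)\bigr)^2}{\psi(\theta_n+v\varphi_n+s)+r_nG_n(s+v\varphi_n)}\dd s .
\]
Replacing the denominator by $\psi(\theta_0+s)+r_nG_n(s)$ turns the right-hand side into $V_n(u-v)$. Both denominators are at least $m$. Their difference tends to zero uniformly in $s$, since $\psi$ is uniformly continuous and $\omega_n(|v|\varphi_n)\to0$. So the above quantity tends to $V(u-v)$. As $g_0=0$, we deduce that
\[
n\int g_ug_v\,\lambda_{\theta_n}\dd t\longrightarrow\tfrac12\bigl(V(u)+V(v)-V(u-v)\bigr),\qquad u,v\in\RR .
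\]
The right-hand side is thus a covariance function. By~\eqref{rho} we have $V(u)\le C|u|$ near zero, so the corresponding Gaussian process $W_V$ has a continuous version. Finally, $\|g_u\|_\infty\to0$, and so the remainder in~\eqref{Phi} contributes $o(1)$ to the exponent in~\eqref{cf}. The limit of~\eqref{cf} is therefore the characteristic function of $\bigl(W_V(u_k)-V(u_k)/2\bigr)_{k\le d}$.

Assume $\cP$, and let $B_{n,R}$ be given by~\eqref{windows}. For each $u$ and almost all $s$, we have $\lambda_{\theta_n+u/n}(\theta_n+x_{j,n}+s/n)\to\Lambda_j(s-u)$. By dominated convergence, the contribution of the set $\theta_n+B_{n,R}$ to the exponent in~\eqref{cf} tends to
\begin{equation}\label{cfP}
\sum_{j\le R}\int_{-R}^R\Phi\Bigl(\frac{\Lambda_j(s-u_1)}{\Lambda_j(s)}-1,\dots,\frac{\Lambda_j(s-u_d)}{\Lambda_j(s)}-1\Bigr)\Lambda_j(s)\dd s .
\end{equation}
By~\eqref{Phi}, the modulus of the remaining part is at most
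\[
C\sum_k\Bigl(D_n(u_k/n)-nr_n^2\int_{B_{n,R}}\bigl(G_n(t)-G_n(t-u_k/n)\bigr)^2\dd t\Bigr).
\]
Both sides of $(\mathcal P_3)$ are finite and even in $u$, so this bound vanishes when first $n\to+\infty$ and then $R\to+\infty$. Hence the exponent in~\eqref{cf} tends to~\eqref{cfP} with $R=+\infty$. By~\eqref{expf}, this is the characteristic exponent of $\bigl(\ln Z(u_k)\bigr)_{k\le d}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L-est}]
Under $\cG$ the process $Z$ is continuous. Under $\cP$ the process $\ln Z$ is the sum of a monotone function and of a linear one with slope at most $M$ in absolute value, so it satisfies~\eqref{bracket} with $n\varphi_n=1$. In both cases, the supremum of $Z$ over a compact interval is the increasing limit of its maxima over dyadic subdivisions. By Lemma~\ref{L-fidi}, Fatou's lemma and monotone convergence, the bounds~\eqref{local2} hold for $Z$ too. Summing them as in the proof of~\eqref{tail}, we get the first assertion.

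Fix $x$, and let $q_n(u)=(q\ind_{J_n})(\theta_n+u\varphi_n)/q(\theta_0)$. This function is bounded by $Q$ and tends to $1$ locally uniformly. Let $S_n^-$ and $S_n^+$ be the suprema of $Z_n$ over $\UU_n\cap(-\infty,x]$ and $\UU_n\cap[x,+\infty)$. Let $S^-$ and $S^+$ be the suprema of $Z$ over the same half-lines. We claim that
\begin{equation}\label{joint}
\Bigl(S_n^-,\ S_n^+,\ \int q_nZ_n\dd u,\ \int uq_nZ_n\dd u\Bigr)\Longrightarrow\Bigl(S^-,\ S^+,\ \int Z\dd u,\ \int uZ\dd u\Bigr).
\end{equation}
To see this, restrict $u$ to $[-K,K]$, where $K>|x|$. Then replace the suprema by maxima and the integrals by Riemann sums over a finite grid of mesh at most $\epsilon$ containing $x$ and $\pm K$. The vectors so obtained converge by Lemma~\ref{L-fidi}. By Theorem~3.2 of \citet{Bil99}, it is enough to show that the errors made in these two steps are small in probability, both for $Z$ and for $Z_n$ with $n$ large, when $K$ is large and then $\epsilon$ is small.

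For the restriction to $[-K,K]$, this follows by summing the second bound in~\eqref{local2}. For the Riemann sums, it follows from the first one. The second bound also shows that the suprema over $[-K,K]$ are tight, so for the maxima it suffices to control the error on the logarithmic scale. Under $\cP$ this error is at most $M\epsilon$ by~\eqref{bracket}. Under $\cG$ the process $Z$ is continuous, and for $Z_n$ we need to show that, for all $K,z>0$,
\begin{equation}\label{equi}
\lim_{\epsilon\to0}\ \limsup_{n\to+\infty}\ \Pb_{\theta_n}\Bigl(\sup_{u,v\in[-K,K],\ |u-v|\le\epsilon}|Y_n(u)-Y_n(v)|>2z\Bigr)=0 .
\end{equation}

Since $\varphi_n/h_n$ stays in a compact subset of $(0,+\infty)$, we may take $\varphi_n=h_n$ in~\eqref{equi}. Let $A_v$ be the event $\{\sup_{|u-v|\le\epsilon}|Y_n(u)-Y_n(v)|>z\}$, and let $\vartheta=\theta_n+vh_n$. As soon as $\nu_n^{-2}\le\epsilon\le1$, Lemma~\ref{L-osc} gives $\Pb_\vartheta(A_v)\le C\exp\{-z\epsilon^{-1/4}\}$. Moreover, by~\eqref{expf},
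\[
\Ex_\vartheta Z_n^{-2}(v)=\exp\Bigl\{n\int\frac{(\lambda_{\theta_n}-\lambda_\vartheta)^2}{\lambda_\vartheta}\dd t\Bigr\}\le e^{\rho(v)/m}.
\]
So, for $|v|\le K+1$, the Cauchy--Schwarz inequality and~\eqref{rho} yield
\[
\Pb_{\theta_n}(A_v)=\Ex_\vartheta\bigl[\ind_{A_v}Z_n^{-1}(v)\bigr]\le C(K)\exp\{-z\epsilon^{-1/4}/2\}.
\]
The event in~\eqref{equi} is covered by the $O(1/\epsilon)$ events $A_v$ with $v\in\epsilon\ZZ$ and $|v|\le K+1$. This proves~\eqref{equi}, and hence~\eqref{joint}.

The variable $\tilde u_n$ is the ratio of the last two components in~\eqref{joint}, and $\int Z\dd u>0$. So $(S_n^-,S_n^+,\tilde u_n)\Longrightarrow(S^-,S^+,\zeta)$. By the definition of a maximizer,
\begin{gather*}
\{S_n^->S_n^+\}\subset\{\hat u_n\le x\},\qquad\{\hat u_n<x\}\subset\{S_n^-\ge S_n^+\},\\
\{\eta^+<x\}\subset\{S^->S^+\},\qquad\{S^-\ge S^+\}\subset\{\eta^-\le x\}.
\end{gather*}
The portmanteau theorem now gives
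\begin{align*}
\liminf_n\Pb_{\theta_n}(\hat u_n\le x,\ \tilde u_n\le y)&\ge\Pb(\eta^+<x,\ \zeta<y),\\
\limsup_n\Pb_{\theta_n}(\hat u_n<x,\ \tilde u_n\le y)&\le\Pb(\eta^-\le x,\ \zeta\le y).
\end{align*}
To conclude, apply the second inequality at $x'>x$ and let $x'\downarrow x$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T-bound} and~\ref{T-main}]
Lemmas~\ref{L-fidi} and~\ref{L-est} with $J_n=\Theta$ give all the statements about distributions. By Theorem~\ref{T-rate} and its proof, all the moments of $\hat u_n$ and $\tilde u_n$ are bounded uniformly in $n$, $\theta_n$ and $J_n\ni\theta_n$. So each convergence in distribution of the estimators entails that of all their moments.

By Lemma~2.6 of \citet{KP90}, a continuous Gaussian process on a $\sigma$-compact metric space, whose increments between distinct points have non-zero variance, almost surely attains its supremum at no more than one point. Applied to $W_V-V/2$, this gives the uniqueness of the maximizer under $\cG$.

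The normalized risk of $\tilde\theta_n$ at $\theta_n$ tends to $\Ex\zeta^2<+\infty$ for \emph{every} sequence $\theta_n\to\theta_0$. This implies that $\tilde\theta_n$ is efficient. Taking $\theta_n=\theta_0$ and $\theta_n=\theta_0+2h_n$, and using~\eqref{lower} with $h=h_n$, we also see that $\Ex\zeta^2>0$.

Finally, let $J_n=(\theta_0-\sqrt{\varphi_n},\ \theta_0+\sqrt{\varphi_n})$, and let $\theta_n^\circ$ be the BE for the uniform prior on~$J_n$. Denote by $\overline\Ex$ the expectation when $\theta$ is drawn from this prior. Since $\theta_n^\circ$ is the conditional expectation of $\theta$, every estimator $\bar\theta_n$ satisfies
\begin{equation}\label{pythn}
\overline\Ex(\bar\theta_n-\theta)^2=\overline\Ex(\theta_n^\circ-\theta)^2+\overline\Ex(\bar\theta_n-\theta_n^\circ)^2 .
\end{equation}
For each $w\in(-1,1)$, Lemma~\ref{L-est} applies with $\theta_n=\theta_0+w\sqrt{\varphi_n}$. Bounded convergence in~$w$ then gives $\varphi_n^{-2}\,\overline\Ex(\theta_n^\circ-\theta)^2\to\Ex\zeta^2$. As the supremum of the risk over $J_n$ is at least its average, Theorem~\ref{T-bound} follows from~\eqref{pythn}. If the maximizer of $Z$ is unique, take $\bar\theta_n=\hat\theta_n$. The same argument applies to all three terms of~\eqref{pythn} and yields~\eqref{pyth}.
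\end{proof}

\subsubsection*{Critical case}

\begin{proof}[Proof of Theorem~\ref{T-crit}]
We have $G_n(s/n)=G\bigl(s/(n\delta_n)\bigr)\to G(s/c)$ for almost all $s$. For fixed $u$, the functions $G_n(s/n)-G_n((s-u)/n)$ are bounded and vanish outside a common bounded interval. So $\cP$ holds with the single profile $G(\cdot/c)$ and $x_{1,n}=0$. In view of Theorem~\ref{T-main}, only the uniqueness statements and the strict inequality remain to be proved. Write $\ell=\ln\Lambda^c$ and
\[
Y_\Pi(u)=\ln Z^c(u)=\sum_{s\in\Pi}\bigl(\ell(s-u)-\ell(s)\bigr)+ru .
\]
We will use the following consequence of~\eqref{mecke}: almost surely,
\begin{equation}\label{generic}
r(s-s')\notin\ln(b/a)\,\ZZ\qquad\text{for all distinct }s,s'\in\Pi .
\end{equation}

\emph{Situation (i).} Outside $\Pi$, the function $Y_\Pi$ is locally affine with slope $r\ne0$. So every maximizer $u$ belongs to $\Pi$, and $\sup Y_\Pi\in ru+\ln(b/a)\ZZ$. Two maximizers would contradict~\eqref{generic}.

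\emph{Situation (ii).} The reflection $s\mapsto c-s$, $u\mapsto-u$ exchanges $a$ and $b$ and preserves the assumptions. So we may suppose that $r>0$. Then $\ell$ is continuous and non-decreasing, strictly concave on $[0,c]$, and constant on each side of this interval. Its one-sided derivatives exist in $[0,+\infty]$, and
\begin{equation}\label{conc}
\ell'_+(t)>\ell'_-(t')\qquad\text{whenever }0\le t<c\text{ and }t'\notin[0,t].
\end{equation}

We first show that, almost surely,
\begin{equation}\label{env}
\ell'_+(s-u)\le\ell'_-(s-v)\qquad\text{for all }s\in\Pi\text{ and all maximizers }u,v\text{ of }Y_\Pi .
\end{equation}
The function $\mu_\Pi(x)=\sup_u\{Y_\Pi(u)+\ell(x-u)\}$ is almost surely finite and non-decreasing, and hence differentiable almost everywhere. By~\eqref{mecke}, almost surely, for each $s\in\Pi$ the function $\mu=\mu_{\Pi\setminus\{s\}}$ is differentiable at $s$. Since $Y_\Pi$ is continuous, the supremum defining $\mu(s)$ is attained at each of its maximizers. So, if $u$ and $v$ are maximizers and $\epsilon>0$,
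\[
\mu(s+\epsilon)-\mu(s)\ge\ell(s+\epsilon-u)-\ell(s-u),\qquad
\mu(s)-\mu(s-\epsilon)\le\ell(s-v)-\ell(s-\epsilon-v).
\]
Thus $\ell'_+(s-u)\le\mu'(s)\le\ell'_-(s-v)$, which is~\eqref{env}.

Suppose now that $u<v$ are two maximizers. By~\eqref{conc}, a point $s\in\Pi\cap[v,v+c)$ would satisfy $\ell'_+(s-v)>\ell'_-(s-u)$, contrary to~\eqref{env}. A point $s\in\Pi\cap[u,u+c)$ would therefore satisfy $s<v$, whence $\ell'_+(s-u)>\ell'_-(s-v)$, which again contradicts~\eqref{env}. So $\Pi$ meets neither $[u,u+c)$ nor $[v,v+c)$.

If $u+c\notin\Pi$, then $Y_\Pi$ has slope $r$ in a neighborhood of $u$, which is impossible. Hence $u+c\in\Pi$, and likewise $v+c\in\Pi$. Moreover, for every $s\in\Pi$, both $\ell(s-u)$ and $\ell(s-v)$ belong to $\{\ln a,\ln b\}$. The equality $Y_\Pi(u)=Y_\Pi(v)$ then gives $r(v-u)\in\ln(b/a)\ZZ$, in contradiction with~\eqref{generic}.

\emph{Situation (iii).} Let $c>0$. The process $\Pi'=\Pi/c$ is Poisson with intensity $c\Lambda^1$, and
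\[
Y_\Pi(cw)=U(w)+crw,\qquad\text{where}\quad U(w)=\sum_{s\in\Pi'}\ln\frac{\Lambda^1(s-w)}{\Lambda^1(s)}\,.
\]
For an integer $K\ge1$, put $\Psi_K(z)=\sup_{|w|\le K}\{U(w)+zrw\}$. This is a convex $K|r|$-Lipschitz function of $z$. It is a functional of $\Pi'\cap[-K,K+1]$ whose definition does not involve $c$. If $cw$ is a maximizer of $Y_\Pi$ and $|w|<K$, then $rw$ is a subgradient of $\Psi_K$ at $z=c$. So, if $Y_\Pi$ has two maximizers, some $\Psi_K$ is not differentiable at $c$.

Give $\Pi'$, for a moment, the intensity $\Lambda^1$. The finite convex function $\Ex\Psi_K$ is differentiable outside a countable set $E_K$. By dominated convergence, the jump of its derivative at a point is the expectation of the non-negative jump of $\Psi_K'$ at this point. Hence, for $c\notin E_K$, the function $\Psi_K$ is almost surely differentiable at $c$. On $[-K,K+1]$, the Poisson laws of intensities $\Lambda^1$ and $c\Lambda^1$ are equivalent, so the same holds under the true law of $\Pi'$. This proves the uniqueness for $c\notin\bigcup_KE_K$.

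\emph{The strict inequality.} By~\eqref{pyth}, we must rule out that $\eta_c=\zeta_c$ almost surely. Let $\mathcal A$ be the set of configurations for which $\zeta_c$ is well defined and is the only maximizer of $Z^c$, and suppose that $\Pb(\Pi\in\mathcal A)=1$. By~\eqref{mecke},
\[
\int\Pb\bigl(\Pi\cup\{x\}\notin\mathcal A\bigr)\Lambda^c(x)\dd x=\Ex\sum_{s\in\Pi}\ind_{\{\Pi\notin\mathcal A\}}=0 .
\]
So there is a configuration $\Pi\in\mathcal A$ such that $\Pi\cup\{x\}\in\mathcal A$ for almost all $x$. Choose such an $x\notin\Pi$, with $x>\eta_c+c$ if $r>0$ and $x<\eta_c$ if $r<0$. Adding the point $x$ multiplies $Z^c(u)$ by $k(u)=\Lambda^c(x-u)/\Lambda^c(x)$. The function $k$ takes its largest value on a whole neighborhood of~$\eta_c$, so $\eta_c$ remains a maximizer. On the other hand, $k$ is monotone and not almost everywhere constant. So $u$ and $k(u)$ have a non-zero covariance under the strictly positive density $Z^c/\int Z^c$, which means that $\zeta_c$ changes. Thus $\Pi\cup\{x\}\notin\mathcal A$, a contradiction.
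\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-lin}]
We first recover the slow case of \citet{AD21}. Suppose that $\delta_n\to0$ and $n\delta_n\to+\infty$, and put $\varphi_n=\sqrt{\delta_n/n}$ and $t_n=(n\delta_n)^{-1/2}$. Then
\[
V_n(u)=r^2\int\Bigl(\frac{G(s)-G(s-ut_n)}{t_n}\Bigr)^2\frac{\mathrm{d}s}{\psi(\theta_0+\delta_ns)+rG(s)}\longrightarrow u^2\int_0^1\frac{r^2\dd s}{a+rs}=Fu^2 .
\]
So $\cG$ holds, the process $W_V$ is linear, and $\eta=\zeta$ is centered normal with variance $1/F$.

Fix one of the two estimators. Let $R_n(\delta)$ be $n^2$ times its quadratic risk at $\theta_0$ when the length of the front is $\delta$, and let $R$ be the corresponding function $\hat R$ or $\tilde R$. By Theorems~\ref{T-main} and~\ref{T-crit}, along any subsequence with $\delta_n\to0$,
\begin{equation}\label{regimes}
R_n(\delta_n)\to R(c)\ \text{ if }n\delta_n\to c<+\infty,\qquad
R_n(\delta_n)\sim\frac{n\delta_n}F\ \text{ if }n\delta_n\to+\infty .
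\end{equation}
Let $c_k\to c\in[0,+\infty]$. By~\eqref{regimes}, we can choose an increasing sequence $n_k$ such that $c_k/n_k\to0$ and $R_{n_k}(c_k/n_k)-R(c_k)\to0$. Applying~\eqref{regimes} along $n_k$, we get $R(c_k)\to R(c)$ if $c<+\infty$, and $R(c_k)\sim c_k/F$ otherwise. The inequalities $0<\tilde R<\hat R$ come from Theorems~\ref{T-bound} and~\ref{T-crit}.

Now let $\delta_n\to0$ be arbitrary. Every subsequence contains a further one along which $n\delta_n$ converges in $[0,+\infty]$, and along it $R_n(\delta_n)/R(n\delta_n)\to1$ by the above. So this holds for the whole sequence. The last assertion follows, since $\hat R/\tilde R$ is continuous, is greater than $1$, and tends to $1$ at infinity.
\end{proof}

\subsubsection*{Cusp case}

\begin{proof}[Proof of Theorem~\ref{T-cusp}]
In case (a), put $A_n=\delta_n/\varphi_n=(n\delta_n)^{1/(2\varkappa_n+1)}$. Then $n\varphi_n=A_n^{2\varkappa_n}\to+\infty$, and so $A_n\to+\infty$ and $\varphi_n\to0$. With $f_n(s)=\min\{s_+,A_n\}^{\varkappa_n}$, we have $G_n(\varphi_ns)=A_n^{-\varkappa_n}f_n(s)$. Therefore
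\[
V_n(u)=r^2\int_0^{+\infty}\frac{\bigl(f_n(s)-f_n(s-u)\bigr)^2}{\psi(\theta_0+\varphi_ns)+rA_n^{-\varkappa_n}f_n(s)}\dd s .
\]
The denominator is at least $m$ and tends to $a$ for each $s$. Also, $f_n(s)\to s^\varkappa$ for $s>0$, and $f_n(s)=0$ for $s\le0$. Fix $\bar\varkappa\in(\varkappa,1/2)$. For large $n$, the numerator is at most $u+1$ on $[0,u+1]$, and at most $u^2(s-u)^{2\bar\varkappa-2}$ for $s>u+1$. By dominated convergence and scaling, $V_n(u)\to r^2\Gamma_\varkappa u^{2\varkappa+1}/a$.

In cases (b) and (c), take a single profile with $x_{1,n}=0$. For $s>0$,
\[
G_n(s/n)=\min\Bigl\{1,\frac{s^{\varkappa_n}}{(n\delta_n)^{\varkappa_n}}\Bigr\}\longrightarrow H_1(s)=\min\Bigl\{1,\frac{s^\varkappa}{\sigma}\Bigr\},
\]
where $H_1(s)=1$ if $\sigma=0$. For $s\le0$ the limit is zero. This gives $(\mathcal P_2)$ with the announced profiles. Since $G_n'(t)\le\varkappa_n/t$ for almost all $t>0$, we have
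\[
0\le G_n(s/n)-G_n\bigl((s-u)/n\bigr)\le\min\Bigl\{1,\frac{\varkappa_nu}{s-u}\Bigr\}\qquad\text{for }s>u>0 .
\]
So $(\mathcal P_3)$ follows by dominated convergence.

The uniqueness of the maximizer follows from Theorem~\ref{T-main} in case (a), and from Theorem~\ref{T-crit}\,(i), with $r$ replaced by $r/\max\{1,\sigma\}$, in case (b). In case (c) it follows from Theorem~\ref{T-crit}\,(i)--(iii), because $\ln(a+rs^\varkappa)$ is strictly concave on $[0,1]$ when $r>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Amiri(2022)]{Am22}
Amiri A (2022) Ruptures, singularit\'es\,: d\'etection et estimation. PhD thesis, Universit\'e de Lille

\bibitem[Amiri and Dachian(2021)]{AD21}
Amiri A, Dachian S (2021) On smooth change-point location estimation for Poisson processes. Stat Inference Stoch Process 24:499--524, arXiv:2009.13968

\bibitem[Amiri and Dachian(2026)]{AD26}
Amiri A, Dachian S (2026) Extension of likelihood ratio analysis method to Skorokhod $M_1$ topology (with application to Poissonian smooth change-point model). arXiv:2609.15585

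\bibitem[Billingsley(1999)]{Bil99}
Billingsley P (1999) Convergence of Probability Measures, 2nd edn. Wiley, New York

\bibitem[Compton and Valiant(2025)]{CV25}
Compton S, Valiant G (2025) Attainability of two-point testing rates for finite-sample location estimation. arXiv:2502.05730

\bibitem[Dachian(2003)]{D03}
Dachian S (2003) Estimation of cusp location by Poisson observations. Stat Inference Stoch Process 6:1--14

\bibitem[Dachian and Yang(2015)]{DY15}
Dachian S, Yang L (2015) On a Poissonian change-point model with variable jump size. Stat Inference Stoch Process 18:127--150

\bibitem[Ibragimov and Khasminskii(1981)]{IH81}
Ibragimov IA, Khasminskii RZ (1981) Statistical Estimation: Asymptotic Theory. Springer, New York

\bibitem[Kim and Pollard(1990)]{KP90}
Kim J, Pollard D (1990) Cube root asymptotics. Ann Statist 18:191--219

\bibitem[Kutoyants(1984)]{Kut84}
Kutoyants YuA (1984) Parameter Estimation for Stochastic Processes. Heldermann, Berlin

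\bibitem[Kutoyants(1998)]{Kut98}
Kutoyants YuA (1998) Statistical Inference for Spatial Poisson Processes. Lecture Notes in Statistics 134. Springer, New York

\bibitem[Last and Penrose(2017)]{LP17}
Last G, Penrose M (2017) Lectures on the Poisson Process. Cambridge University Press, Cambridge

\bibitem[Le~Cam(1973)]{LC73}
Le~Cam L (1973) Convergence of estimates under dimensionality restrictions. Ann Statist 1:38--53

\bibitem[Le~Cam(1986)]{LC86}
Le~Cam L (1986) Asymptotic Methods in Statistical Decision Theory. Springer, New York

\bibitem[Lions(1984)]{Lions84}
Lions PL (1984) The concentration-compactness principle in the calculus of variations. The locally compact case, part 1. Ann Inst H Poincar\'e Anal Non Lin\'eaire 1:109--145

\bibitem[Wang and Gao(2026)]{WG26}
Wang Q, Gao C (2026) Instance-optimal adaptive location estimation via multiscale mid-summaries. arXiv:2609.20749

\end{thebibliography}

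\end{document}
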